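\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\calF{{\mathcal F}}\def\calP{{\mathcal P}}
\def\dbE{{\mathbb E}}\def\dbN{{\mathbb N}}\def\dbP{{\mathbb P}}
\def\dbR{{\mathbb R}}\def\dbT{{\mathbb T}}\def\dbZ{{\mathbb Z}}
\def\grB{{\mathfrak B}}\def\grE{{\mathfrak E}}\def\grJ{{\mathfrak J}}
\def\grm{{\mathfrak m}}\def\grM{{\mathfrak M}}\def\grN{{\mathfrak N}}
\def\grS{{\mathfrak S}}
\def\alp{{\alpha}}\def\bet{{\beta}}\def\gam{{\gamma}}\def\Gam{{\Gamma}}
\def\del{{\delta}}\def\Del{{\Delta}}\def\tet{{\theta}}\def\kap{{\kappa}}
\def\lam{{\lambda}}\def\sig{{\sigma}}\def\ome{{\omega}}\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\DeclareMathOperator{\mes}{mes}

\begin{document}
\title[Waring's problem for intermediate powers]{A direct approach to Waring's problem
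for intermediate powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a simpler proof of Wooley's bounds $G(7)\le 31$, $G(8)\le 39$,
\dots, $G(16)\le 108$ in Waring's problem. It starts from textbook estimates, and needs
neither Vinogradov's mean value theorem nor computer-generated tables of exponents.
\end{abstract}
\maketitle

\section{Introduction}
Write $G(k)$ for the smallest $s$ with the property that all large integers are sums of
$s$ or fewer $k$th powers of positive integers. The purpose of this note is to derive the
following theorem of Wooley \cite{Woo2016} from textbook material.

\begin{theorem}\label{theorem1.1}
The bound $G(k)\le H(k)$ holds for $7\le k\le 16$, with $H(k)$ as in Table $1$.
\end{theorem}

\begin{table}[h]
\begin{center}
\begin{tabular}{ccccccccccc}
\toprule
$k$ & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14 & 15 & 16\\
$H(k)$ & 31 & 39 & 47 & 55 & 63 & 72 & 81 & 90 & 99 & 108\\
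$H_0(k)$ & 31 & 39 & 45 & 51 & 57 & 64 & 70 & 77 & 84 & 91\\
\bottomrule
\end{tabular}\\[6pt]
\end{center}
\caption{Wooley's bounds $H(k)$, and the bounds $H_0(k)$ proved here}
\end{table}

The original proof rests on three substantial inputs: the main conjecture in Vinogradov's
mean value theorem \cite{BDG2016}, its transfer to minor arcs \cite{Woo2012}, and the
exponents computed from the iterative schemes of Vaughan and Wooley \cite{VW2000}.
Br\"udern and Wooley \cite{BW2023} improved the bounds for $k\ge 14$, again using these
exponents. Recently Chow and Dietmann \cite{CD2026} proved that $G(k)\ll k$. Davidson
\cite{Dav2026} developed their method to obtain smaller bounds for intermediate $k$, using
Vinogradov's mean value theorem, arithmetic van der Corput processes and machine-checked
certificates. Davidson and Wooley \cite{DW2026} announce stronger bounds still, among them
$G(7)\le 28$ and $G(8)\le 33$. Thus, although our argument gives $G(k)\le H_0(k)$, it sets
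no records. Its merit is that it quotes only Chebyshev's estimate for primes and results
from Chapters 2 and 4 of Vaughan's book \cite{Vau1997}, and that its longest calculation is
ten steps of a one-line recurrence.

We work with a Weyl sum $g$ over products of many primes of the same size, and prove two
mean value estimates in \S3. The first is the basic efficient differencing recurrence of
Wooley \cite{Woo1992}, which builds on Vaughan \cite{Vau1989}. We include a short proof,
arranged as an induction on the degree as in \S3 of Davidson's earlier version of
\cite{DW2026}. The second replaces all three inputs named above. It says that if the $u$th
moment of a sum $g$ of length $P$ exceeds its expected size by at most $P^\Del$, then the
moment of order $u+(2k+2)\Del$ has essentially the expected size. To see why, join two
points at which $g$ is large when they differ by a fraction $a/p^k$. If every point had
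many neighbours, a random walk would produce too many nearly orthogonal large values. So
the maps $\alp\mapsto p^k\alp$ are on average almost injective on these points, and a prime
may be removed from $g$ at no cost. The circle method is then applied in \S\S4 and 5.

The idea of counting large values on a fibre of $\alp\mapsto m^k\alp$ by duality is due to
Chow and Dietmann \cite{CD2026}, who treat one modulus $m$ at a time. Our walk compares
different moduli. The abstract of the joint version of \cite{DW2026} mentions a
``two-modulus estimate'' of Wooley for smooth Weyl sums. We have not seen its statement or
proof; it may well overlap with Lemma \ref{lemma3.3}, and we claim no priority for that
inequality. The use of an unrestricted cofactor to simplify the major arcs is taken from
\cite{Dav2026}, and Lemma \ref{lemma4.1} is a crude form of an argument of Bourgain
\cite{Bou1989}.

A statement containing $\eps$ is asserted for every small $\eps>0$. The basic parameter is
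a large integer $M$. Implicit constants, and the point from which $M$ counts as large, may
depend on $k$, $\eps$, the orders of the moments, and the number of prime factors in our
variables. In contrast, \emph{positive constants denoted by $C$, which may change from line
to line, never depend on this number of prime factors}. We put $e(z)=e^{2\pi iz}$ and
$\dbT=\dbR/\dbZ$, and write $\|\tet\|$ for the distance from $\tet$ to $\dbZ$. Integrals
without limits are over $\dbT$.

\section{Preliminaries}
Fix $k$ with $7\le k\le 16$. Let $\calP$ be the set of primes in $(M,2M]$, so that
$M/\log M\ll |\calP|\le M$, and let $\dbE_p$ denote the average over $p\in \calP$. For
$l\ge 0$, consider the random integer
$$\xi_l=yp_1\cdots p_l,$$
where $y\in\{1,\ldots ,M^2\}$ and $p_1,\ldots ,p_l\in \calP$ are chosen uniformly and
independently. It is at most $X_l=2^lM^{l+2}$. An integer $x\le X_l$ has $O(1)$ prime
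factors in $\calP$, and hence
\begin{equation}\label{2.1}
\dbP(\xi_l=x)\ll M^{-2}|\calP|^{-l}\ll M^\eps X_l^{-1}.
\end{equation}
Our generating functions, normalised to have modulus at most $1$, are
$$f_l(\alp)=X_l^{-1}\sum_{1\le x\le X_l}e(\alp x^k)\quad \text{and}\quad
g_l(\alp)=\dbE\, e(\alp \xi_l^k).$$
Thus $g_0=f_0$, and
\begin{equation}\label{2.2}
g_l(\alp)=\dbE_p\, g_{l-1}(p^k\alp)\quad (l\ge 1).
\end{equation}

We recall some classical estimates. Put
$$S(q,a)=\sum_{x=1}^qe(ax^k/q)\quad \text{and}\quad v(\bet)=\int_0^1e(\bet t^k)\d t.$$
When $(a,q)=1$, one has by \cite[Theorem 4.1]{Vau1997} that
\begin{equation}\label{2.3}
f_l(a/q+\bet)=q^{-1}S(q,a)v(X_l^k\bet)
+O\bigl( X_l^{-1}q^{1/2+\eps}(1+X_l^k|\bet|)^{1/2}\bigr).
\end{equation}
Also, by \cite[Theorem 4.2]{Vau1997} and partial integration, respectively,
\begin{equation}\label{2.4}
q^{-1}S(q,a)\ll q^{-1/k}\quad \text{and}\quad v(\bet)\ll (1+|\bet|)^{-1/k}.
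\end{equation}
For primes $p>k$ with $p\nmid a$, one has $|S(p,a)|\le k\sqrt p$, and $S(p^j,a)=p^{j-1}$
for $2\le j\le k$ (see \cite[Lemmata 4.3 and 4.4]{Vau1997}). So if $q$ is composed of $\nu$
distinct primes of $\calP$, each to a power at most $k$, and $(a,q)=1$, then the Chinese
remainder theorem gives
\begin{equation}\label{2.5}
q^{-1}|S(q,a)|\le k^\nu M^{-\nu/2}.
\end{equation}

The next two lemmata are standard. The second is the duality argument of Hal\'asz and
Montgomery (see \cite{Mon1971}).

\begin{lemma}\label{lemma2.1}
Suppose that $1\le Z\le X_l^\del$, where $\del=2^{-k}$. If $|f_l(\alp)|\ge 1/Z$, then
$q+X_l^k\|q\alp\|\ll Z^k$ for some $q\in \dbN$. In particular, the set of such
$\alp\in\dbT$ has measure $O(Z^{2k}X_l^{-k})$.
\end{lemma}

\begin{proof} Write $X=X_l$, and choose coprime $a$ and $q$ with $1\le q\le X^{k-1}$ and
$|q\alp-a|\le X^{1-k}$. If $q>X$, then Weyl's inequality \cite[Lemma 2.4]{Vau1997} gives
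$f_l(\alp)\ll X^{\eps-2\del}$, contrary to hypothesis. So $q\le X$, and (\ref{2.3}) and
(\ref{2.4}) give
$$1/Z\ll (q+X^k|q\alp-a|)^{-1/k}+X^{\eps-1/2}.$$
The last term is negligible, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma2.2}
Let $W>0$, and let $\mu$ be a probability measure on $\dbT$ supported where
$|g_l|\ge 1/W$. Then
$$W^{-2}\ll M^\eps \iint |f_l(\alp-\bet)|\d\mu(\alp)\d\mu(\bet).$$
\end{lemma}

\begin{proof} Put $\ome=|g_l|/g_l$ and $c(x)=\int \ome(\alp)e(\alp x^k)\d\mu(\alp)$. Then
$\dbE\, c(\xi_l)=\int |g_l|\d\mu\ge 1/W$. By Cauchy's inequality and (\ref{2.1}),
$$W^{-2}\le \dbE |c(\xi_l)|^2\ll M^\eps X_l^{-1}\sum_{1\le x\le X_l}|c(x)|^2,$$
and it remains only to expand the square.
\end{proof}

We now set up the circle method. Put $s=H_0(k)$, and let $L$ be an integer depending only
on $k$, to be chosen in \S4. Given a large integer $n$, take
$M=\lceil n^{1/(k(L+2))}\rceil$ and $P=M^{L+2}$, so that $\frac12P^k\le n\le P^k$. For
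$\grB\subseteq \dbT$, write
$$R(n;\grB)=\int_\grB g_L(\alp)^se(-n\alp)\d\alp .$$
Then $R(n;\dbT)$ is the probability that the $k$th powers of $s$ independent copies of
$\xi_L$ have sum $n$, and it suffices to show that this is positive.

Put $Q=M^{1/10}$. Let $\grM$ be the union of the disjoint arcs $|\alp-a/q|\le QP^{-k}$ with
$1\le a\le q\le Q$ and $(a,q)=1$, and let $\grm=\dbT\setminus \grM$. We prove that
$R(n;\grm)=o(P^{-k})$ in \S4, and that $R(n;\grM)\gg P^{-k}$ in \S5.

\section{Two mean value estimates}
In this section $M$ is any large integer. Write $U_u(l)=\int |g_l(\alp)|^u\d\alp$. We call
a number $\Del\ge 0$ \emph{admissible for $u$} if there is a constant $C$ such that, for
every $l\ge 0$,
$$U_u(l)\ll M^{C-(k-\Del)l}.$$
Any larger number is then admissible too. Hua's lemma \cite[Lemma 2.5]{Vau1997} shows that
$x_1^k+x_2^k=x_3^k+x_4^k$ has $O(X^{2+\eps})$ solutions with $1\le x_i\le X$. So by
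(\ref{2.1}), the number $k-2$ is admissible for $4$. Efficient differencing takes us to
higher moments.

\begin{lemma}\label{lemma3.1}
Let $u\ge 4$ be even, and let $\Del$ be admissible for $u$, with $k-u/2\le \Del\le k$. Then
\begin{equation}\label{3.1}
\Del'=\Del-(1-2^{-k})\frac{2\Del}{k+\Del}
\end{equation}
is admissible for $u+2$.
\end{lemma}

\begin{proof} Put $\lam=k-\Del$, fix $t\ge 0$, and let $T=X_t$. For $0\le j\le k$, let
$\calF_j$ be the set of polynomials obtained from $z^k$ by $k-j$ operations
$\Phi(z)\mapsto \Phi(z+h)-\Phi(z)$, with integers $1\le h\le T$. These polynomials have
degree $j$ and non-negative integral coefficients. Let $J_j(l)$ be the supremum, over
$\Phi\in \calF_j$ and $b\in \dbN$, of
$$J=\int |F(\alp)|^2|g_l(b\alp)|^u\d\alp ,\quad \text{where}\quad
F(\alp)=\sum_{1\le z\le T}e(\alp \Phi(z)).$$
By orthogonality, $J$ is the expected number of solutions $1\le z,z'\le T$ of
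\begin{equation}\label{3.2}
\Phi(z)-\Phi(z')+b(x_1^k-x_2^k+\ldots +x_{u-1}^k-x_u^k)=0,
\end{equation}
where the $x_i$ are independent copies of $\xi_l$. In particular, restricting the range of
summation in $F$ cannot increase $J$.

Define $B_0=2$ and $B_j=1+\lam B_{j-1}/(2k)$. We show by induction on $j$ that
\begin{equation}\label{3.3}
J_j(l)\ll T^{B_j}M^{C-\lam l}\quad (0\le l\le t),
\end{equation}
with $C$ independent of $l$ and $t$. For $j=0$ this is the hypothesis on $\Del$. Let
$j\ge 1$, and put $r=\lceil (t+2)B_{j-1}/(2k)\rceil$. Then $M^{kr}\gg T^{B_{j-1}/2}$ and
$TM^{\lam r}\ll M^kT^{B_j}$, so it is enough to prove that
\begin{equation}\label{3.4}
J_j(l)\ll TM^{C-\lam (l-r)}\quad (0\le l\le t).
\end{equation}
For $l\le r$ this is trivial, since $J\le \int |F|^2\d\alp=T$.

Suppose that $l>r$. Write $x_1=yp_1\cdots p_l$ and $m=p_1\cdots p_r$. In a solution of
(\ref{3.2}), either $(\Phi'(z),m)=1$, or one of $p_1,\ldots ,p_r$ divides $\Phi'(z)$. Let
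$F_m^*$ and $F_p$ be the parts of $F$ with $(\Phi'(z),m)=1$ and with $p\mid \Phi'(z)$,
respectively. Abbreviating $g_l(b\alp)$ to $g$, we obtain
$$J\le \max_m\int |FF_m^*g^{u-1}g_{l-r}(bm^k\alp)|\d\alp
+r\,\dbE_p\int |F_pFg^{u-1}g_{l-1}(bp^k\alp)|\d\alp .$$
Since $1\le \Phi'(z)\ll T^k$, only $O(1)$ primes of $\calP$ divide any one value
$\Phi'(z)$. Counting solutions of (\ref{3.2}) therefore shows that
$$\int |F_m^*|^2|g|^u\d\alp \le J\quad \text{and}\quad
\dbE_p\int |F_p|^2|g|^u\d\alp \ll J/|\calP|.$$
Put $I_m=\int |F_m^*(\alp)|^2|g_{l-r}(bm^k\alp)|^u\d\alp$. H\"older's inequality, with
weights $\frac12$, $\frac12-\frac1u$ and $\frac1u$, now gives
$$J\ll J^{1/2}J^{1/2-1/u}\max_mI_m^{1/u}+(J/|\calP|)^{1/2}J^{1/2-1/u}J_j(l-1)^{1/u}.$$
As $u/2\ge \lam$, it follows that
\begin{equation}\label{3.5}
J\ll \max_mI_m+M^{\eps-\lam}J_j(l-1).
\end{equation}

The solutions counted by $I_m$ satisfy $\Phi(z)\equiv \Phi(z')\pmod{m^k}$. By Hensel's
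lemma, the integers $z$ with $(\Phi'(z),m)=1$ and with a given value of $\Phi(z)$ modulo
$m^k$ lie in at most $k^r$ classes modulo $m^k$. We may thus split $F_m^*$ into $k^r$ sums,
within each of which this congruence forces $z\equiv z'\pmod{m^k}$. By Cauchy's inequality,
at the cost of a constant factor we need count only solutions with $z=z'+h$, where $h\ge 0$
and $m^k\mid h$. Those with $h=0$ contribute at most $TU_u(l-r)$. There are at most
$TM^{-kr}$ other values of $h$. For each, the polynomial $\Phi(z'+h)-\Phi(z')$ lies in
$\calF_{j-1}$, so by orthogonality and Schwarz's inequality the contribution is at most
$(J_{j-1}(l-r)U_u(l-r))^{1/2}$. Hence
$$I_m\ll \bigl( T+TM^{-kr}T^{B_{j-1}/2}\bigr) M^{C-\lam(l-r)}\ll TM^{C-\lam(l-r)}.$$
Insert this in (\ref{3.5}) and iterate down to $l=r$. For small $\eps$, the factors
$M^\eps$ multiply to at most $M$. This proves (\ref{3.4}), and with it (\ref{3.3}).

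Finally, orthogonality and (\ref{2.1}) give
$$U_{u+2}(t)\ll M^\eps T^{-2}J_k(t)\ll M^{C-(\lam+2-B_k)t}.$$
Solving the recurrence for $B_j$, we find that
$$2-B_k=\frac{2\Del}{k+\Del}\Bigl( 1-\Bigl( \frac{\lam}{2k}\Bigr)^k\Bigr)\ge \Del-\Del',$$
and the lemma follows.
\end{proof}

We turn to the large values of $g_l$. For $l\ge 1$, put $r=\lfloor l/(k+1)\rfloor$ and
$$\grE_l=\{\alp\in \dbT:|g_l(\alp)|\ge M^{(1-r)/2}\}.$$
When $V\subset \dbT$ is finite and $\alp\in V$, let $K_p(\alp;V)$ be the number of
$\bet\in V$ with $p^k\bet=p^k\alp$ in $\dbT$. Thus $1\le K_p(\alp;V)\le p^k$. We call these
points $\bet$, other than $\alp$ itself, the \emph{$p$-neighbours} of $\alp$.

\begin{lemma}\label{lemma3.2}
Every finite non-empty set $V\subseteq \grE_l$ contains a point $\alp$ with
$$\sum_{p\in \calP}\min \{K_p(\alp;V),\sqrt M\}\le 3M.$$
\end{lemma}

\begin{proof} Suppose not. Since $|\calP|\le M$, we may then give each point of $V$ a list
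of at least $2M$ of its neighbours, in which no prime is used more than $\sqrt M$ times.
From a fixed point of $V$, take a random walk of $r$ steps. At each step, move to a point
chosen uniformly from those on the current list whose prime has not been used earlier in
the walk. There are always at least $2M-r\sqrt M\ge M$ choices. The increments
$\gam_1,\ldots ,\gam_r$ are non-zero elements of $\dbT$ with $p_i^k\gam_i=0$, for distinct
primes $p_1,\ldots ,p_r$.

Fix one such walk, ending at $\alp$, and let a second, independent walk from the same
starting point end at $\bet$. Each step of the second walk is of one of three types:
\begin{itemize}
\item[(a)] its prime is not among $p_1,\ldots ,p_r$;
\item[(b)] its prime is some $p_i$, but its increment is not $\gam_i$;
\item[(c)] its increment is some $\gam_i$.
\end{itemize}
Whatever the earlier steps were, type (b) has probability at most $r/\sqrt M$, and type (c)
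has probability at most $r/M$. So a given sequence of types, in which the three occur $a$,
$b$ and $c$ times, has probability $O(M^{-b/2-c})$.

For such a sequence, the denominator $q$ of $\alp-\bet$ has exactly $2a+b$ distinct prime
factors. Indeed, each walk uses $a$ primes that the other does not, the $b$ primes of type
(b) survive in the difference, and those of type (c) cancel. Also $q\le (2M)^{2kr}$. Since
$(k+1)r\le l$, we deduce from (\ref{2.3}) and (\ref{2.5}) that
$$f_l(\alp-\bet)\ll M^{-a-b/2}+M^{kr+\eps}X_l^{-1}\ll M^{-a-b/2}+M^{-r}.$$
There are $3^r$ sequences of types, and $a+b+c=r$ for each. The expected value of
$|f_l(\alp-\bet)|$ is therefore $O(M^{-r})$. Lemma \ref{lemma2.2}, applied to the
distribution of the end point of the walk, now gives $M^{1-r}\ll M^{\eps-r}$. This is false
for large $M$.
\end{proof}

\begin{lemma}\label{lemma3.3}
Let $\Del$ be admissible for $u$, and put $\sig=u+(2k+2)\Del$. If $\sig\ge 2k+1$, then $0$
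is admissible for $\sig$.
\end{lemma}

\begin{proof} Let $l\ge 1$, and put $D=\prod_{p\in \calP}p^k$. Given $\tet\in \dbT$, let
$\Lambda=\{\tet+a/D:1\le a\le D\}$ and $V=\Lambda\cap \grE_l$. Delete the points of $V$ one
at a time, always choosing a point supplied by Lemma \ref{lemma3.2} for the set $V'$ that
remains. Write $K_p(\alp)$ for the value of $K_p(\alp;V')$ just before $\alp$ is deleted.
Since $K_p(\alp)\le (2M)^k$ and $\sig-1\ge 2k$, we have
$$\dbE_pK_p(\alp)^{1/(\sig-1)}\ll \dbE_p\min \{K_p(\alp),\sqrt M\}\ll \log M.$$
By (\ref{2.2}) and H\"older's inequality, therefore,
$$|g_l(\alp)|^\sig\ll M^\eps\,\dbE_p\frac{|g_{l-1}(p^k\alp)|^\sig}{K_p(\alp)}\quad
(\alp\in V).$$
Fix $p$. As $\alp$ runs over the points of $V$ with a given value of $p^k\alp$, the numbers
$K_p(\alp)$ are distinct, so their reciprocals have sum $O(\log M)$. That same value is
taken by $p^k$ points of $\Lambda$. Hence
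$$\sum_{\alp\in \Lambda\cap \grE_l}|g_l(\alp)|^\sig\ll
M^{\eps-k}\,\dbE_p\sum_{\alp\in \Lambda}|g_{l-1}(p^k\alp)|^\sig ,$$
uniformly in $\tet$. Integrating over $0\le \tet<1/D$, we obtain
$$\int_{\grE_l}|g_l(\alp)|^\sig\d\alp \ll M^{\eps-k}U_\sig(l-1).$$

Outside $\grE_l$ one has $|g_l|\le M^{1-l/(2k+2)}$, and so
$|g_l|^{\sig-u}\le M^{C-\Del l}$. Consequently,
$$U_\sig(l)\ll M^{\eps-k}U_\sig(l-1)+M^{C-\Del l}U_u(l)
\ll M^{\eps-k}U_\sig(l-1)+M^{C-kl}.$$
Since $U_\sig(0)\le 1$, iteration yields $U_\sig(l)\ll M^{C+1-kl}$.
\end{proof}

It remains to insert numbers. We apply Lemma \ref{lemma3.1} repeatedly, starting from $u=4$
and $\Del=k-2$. Its hypotheses persist, because each step keeps $\Del$ positive and lowers
it by at most $1$. For $k=7$, rounding up at each step, we obtain Table 2.

\begin{table}[h]
\begin{center}\small
\begin{tabular}{ccccccccccc}
\toprule
$u$ & 6 & 8 & 10 & 12 & 14 & 16 & 18 & 20 & 22 & 24\\
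$\Del$ & 4.174 & 3.433 & 2.781 & 2.217 & 1.740 & 1.345 & 1.026 & 0.773 & 0.576 & 0.426\\
\bottomrule
\end{tabular}\\[6pt]
\end{center}
\caption{Admissible exponents for $k=7$}
\end{table}

For $k\ge 8$ no table is needed. The function $\phi(x)=x+\log x$ is increasing and concave,
with derivative $(1+x)/x$. So each step (\ref{3.1}) lowers $\phi(\Del/k)$ by at least
$2(1-2^{-k})/k$. Since $\phi(1-2/k)\le 1-4/k$, on reaching $u=4k$ we have
$$\phi(\Del/k)\le 1-4(1-2^{-k})<-2.98<\phi(0.0485).$$
Thus $0.0485k$ is admissible for $4k$. From now on, put
$$\sig=\begin{cases}24+16\cdot 0.426=30.816,&\text{when $k=7$},\\
4k+0.097k(k+1),&\text{when $8\le k\le 16$}.\end{cases}$$
The entries $H_0(k)$ of Table 1 are the numbers $\lfloor \sig\rfloor+1$. For example, when
$k=8$ one has $\sig=38.984$. In every case, then, Lemma \ref{lemma3.3} applies, and we have
\begin{equation}\label{3.6}
4k+2\le \sig<s\quad \text{and}\quad U_\sig(l)\ll M^{C-kl}\quad (l\ge 0).
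\end{equation}

\section{The minor arc contribution}
We first remove the factor $M^C$ from (\ref{3.6}), at the price of raising the exponent
$\sig$ to $\tau=(\sig+s)/2$.

\begin{lemma}\label{lemma4.1}
Let $L$ be large enough in terms of $k$. Then, uniformly for $W\ge 1$, the set $\grB$ on
which $|g_L|\ge 1/W$ satisfies $\mes \grB\ll M^\eps W^\tau P^{-k}$.
\end{lemma}

\begin{proof} By (\ref{3.6}) we have $\mes \grB\ll M^CW^\sig P^{-k}$. This suffices when
$W\ge M^A$, where $A=C/(\tau-\sig)$. As $A$ is independent of $L$, we may take
$L\ge 2^k(2A+1)$. When $W<M^A$, Lemma \ref{lemma2.1} then applies with $l=L$ and
$Z=M^{2\eps}W^2$. We may suppose that $\mes \grB>0$. Lemma \ref{lemma2.2}, with $\mu$ the
normalised Lebesgue measure on $\grB$, gives
$$W^{-2}\ll M^\eps \bigl( Z^{-1}+Z^{2k}P^{-k}/\mes \grB\bigr).$$
The first term on the right is $M^{-\eps}W^{-2}$, and may be discarded. Hence
$\mes \grB\ll M^{(4k+1)\eps}W^{4k+2}P^{-k}$, which is enough since $4k+2<\tau$.
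\end{proof}

Fix such an $L$. Any power saving on the minor arcs will now serve, and the factor $y$ in
$\xi_L$ provides one.

\begin{lemma}\label{lemma4.2}
For $\alp\in \grm$ one has $g_L(\alp)\ll M^{-\del}$, where $\del=2^{-k}$.
\end{lemma}

\begin{proof} Let $\grN_l$ be the set of $\alp$ for which $\|q\alp\|\le QM^{-k(l+2)}$ for
some natural number $q\le Q$. Since $\grN_L\subseteq \grM$, it suffices to show that
$g_l\ll M^{-\del}$ outside $\grN_l$. For $l=0$ this follows from Lemma \ref{lemma2.1} with
$Z=M^\del$, because $k\del<1/10$.

Suppose that $p_1^k\alp$ and $p_2^k\alp$ both lie in $\grN_l$, for distinct
$p_1,p_2\in \calP$. Then there are integers $a_i$ and $1\le q_i\le Q$ with
$|q_ip_i^k\alp-a_i|\le QM^{-k(l+2)}$, and so
$$|a_1q_2p_2^k-a_2q_1p_1^k|\le 2Q^2(2M)^kM^{-2k}<1.$$
The left hand side therefore vanishes. As $p_1\nmid q_2p_2$, we see that $p_1^k\mid a_1$,
and division by $p_1^k$ shows that $\alp\in \grN_{l+1}$. Thus, when
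$\alp\notin \grN_{l+1}$, at most one $p\in \calP$ has $p^k\alp\in \grN_l$. By (\ref{2.2})
and induction, we then have $g_{l+1}(\alp)\ll M^{-\del}+|\calP|^{-1}\ll M^{-\del}$.
\end{proof}

Divide $\grm$ into the sets on which $1/W\le |g_L|<2/W$, with $W$ a power of $2$. By Lemma
\ref{lemma4.2}, only values $W\gg M^\del$ occur. Summing the bounds of Lemma
\ref{lemma4.1}, we conclude that
\begin{equation}\label{4.1}
R(n;\grm)\ll M^{\eps-\del(s-\tau)}P^{-k}=o(P^{-k}).
\end{equation}

\section{The major arc contribution and the proof of Theorem \ref{theorem1.1}}
On the major arcs it is again enough to sum over $y$. Write $d=p_1\cdots p_L$ and
$\kap=dM^{-L}$, so that $1\le \kap\le 2^L$ and $g_L(\alp)=\dbE f_0(d^k\alp)$. Suppose that
$q\le Q$, $(a,q)=1$ and $|\bet|\le Q$. Then $(d,q)=1$, whence $S(q,ad^k)=S(q,a)$, and
(\ref{2.3}) gives
$$g_L(a/q+\bet P^{-k})=q^{-1}S(q,a)w(\bet)+O(M^{-1}),$$
where $w(\bet)=\dbE\, v(\kap^k\bet)\ll (1+|\bet|)^{-1/k}$. The measure of $\grM$ is
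$O(Q^3P^{-k})$, and $Q^3=o(M)$. Since $s>2k$, the bounds (\ref{2.4}) allow us to complete
both the sum over $q$ and the integral over $\bet$. Thus
\begin{equation}\label{5.1}
R(n;\grM)=P^{-k}\bigl( \grS(n)\grJ(n)+o(1)\bigr) ,
\end{equation}
where
$$\grS(n)=\sum_{q=1}^\infty \sum^q_{\substack{a=1\\ (a,q)=1}}
\bigl( q^{-1}S(q,a)\bigr)^se(-na/q)$$
and
$$\grJ(n)=\int_{-\infty}^\infty w(\bet)^se(-\bet nP^{-k})\d\bet .$$
Here $\grS(n)$ is the usual singular series for $s$ $k$th powers, and $\grS(n)\gg 1$
because $s\ge 4k$ (see \cite[Chapter 4]{Vau1997}).

The function $w(\bet)^s$ is an average of products $v(\kap_1^k\bet)\cdots v(\kap_s^k\bet)$
with $1\le \kap_i\le 2^L$. Such a product is integrable, and is the Fourier transform of
the distribution of $t_1^k+\ldots +t_s^k$, where the $t_i$ are independent and uniform on
$[0,\kap_i]$. This distribution therefore has a continuous density. At a point
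$\nu\in (0,1]$ the constraints $t_i\le \kap_i$ play no role, so Dirichlet's integral shows
the density there to be
$$\frac{1}{\kap_1\cdots \kap_s}\frac{\Gam(1+1/k)^s}{\Gam(s/k)}\nu^{s/k-1}.$$
Taking $\nu=nP^{-k}\in [\frac12,1]$, we deduce by Fourier inversion that $\grJ(n)\gg 1$.

It now follows from (\ref{4.1}) and (\ref{5.1}) that $R(n;\dbT)\gg P^{-k}$. Every large
integer $n$ is therefore a sum of $s$ positive $k$th powers. Hence
$G(k)\le H_0(k)\le H(k)$, which proves Theorem \ref{theorem1.1}.

\end{document}
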